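\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Bm}{\mathcal B^{-}}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks

\begin{document}
\title[Existence and uniqueness in critical Besov spaces]{Existence and uniqueness for the compressible Navier--Stokes equations in critical Besov spaces at and beyond $p=2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
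We consider the barotropic compressible Navier--Stokes equations on $\R^d$, $d\ge2$, with initial density and velocity in the critical spaces $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$. For $1<p<2d$, Danchin proved that every datum without vacuum has exactly one local solution with maximal regularity. For $p\ge2d$ the solution map is known to be discontinuous. We prove that uniqueness in Danchin's class holds if and only if $p\le2d$. For $p=2d$, a generic datum has no solution in this class. For $2d<p<\infty$, every datum whose density perturbation is square integrable, including the state of rest, has infinitely many.
\end{abstract}
\maketitle

\section{Introduction}
A viscous barotropic fluid in $\R^d$, $d\ge2$, is governed by
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)-\A u+\nabla P(\rho)=0,\\
&\rho|_{t=0}=\rho_0,\qquad u|_{t=0}=u_0.
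\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and $\A=\mu\Delta+(\nu-\mu)\nabla\Div$ with constants $\mu,\nu>0$. The pressure $P$ is smooth on $(0,\infty)$ and normalized by $P(1)=0$. The critical data are
\[
\mathcal X_p=\big\{(\rho_0,u_0):\ \rho_0-1\in\dot B^{d/p}_{p,1},\ \inf\rho_0>0,\ u_0\in\dot B^{d/p-1}_{p,1}\big\}.
\]
A \emph{solution in $E_p(T)$} is a pair $(\rho,u)$ with $\inf\rho>0$ and
\begin{equation}\label{class}
\rho-1\in C([0,T];\dot B^{d/p}_{p,1}),\quad u\in C([0,T];\dot B^{d/p-1}_{p,1}),\quad
\partial_tu,\nabla^2u\in L^1(0,T;\dot B^{d/p-1}_{p,1}),
\end{equation}
which satisfies the equations in $\mathcal D'((0,T)\times\R^d)$ and equals $(\rho_0,u_0)$ at $t=0$.

The study of \eqref{ns} in critical spaces began with Danchin \cite{D00}. Local existence for $p<2d$ and uniqueness for $p\le d$ were obtained in \cite{D01,D05,CMZ10}. Using Lagrangian coordinates, Danchin \cite[Theorem 2]{D14} then proved that for $1<p<2d$ every datum in $\mathcal X_p$ has a unique solution in $E_p(T)$ for some $T>0$. Continuity of the solution map in this range is treated in \cite{GYZ,DLLY}, and global solutions for $d=3$ in \cite{GSY}. The restriction $p<2d$ comes from the product laws, and the question of going beyond it for the velocity is raised in \cite{D14}.

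On the negative side, the solution map is discontinuous at the state of rest for $p>2d$, by Chen, Miao and Zhang \cite{CMZ15}, and for $p=2d$, by Iwabuchi and Ogawa \cite{IO}. Chen and Nie \cite{CN} obtained norm inflation for the planar shallow water equations at $p=4$. These theorems concern sequences of smooth solutions. They do not say whether a given datum in $\mathcal X_p$, $p\ge2d$, has a solution, or how many it has. To our knowledge both questions have remained open. We answer them as follows.

\begin{theorem}\label{thm1}
Let $2d<p<\infty$, $(\rho_0,u_0)\in\mathcal X_p$ and $\rho_0-1\in L^2$. Then \eqref{ns} has infinitely many solutions in $E_p(T)$ for some $T>0$.

More precisely, for each $\psi\in C_c^\infty(\R^d;\R^d)$ there is $T>0$, independent of $u_0$, with the following property. For all $\lambda\in[0,1]$ and $\delta>0$ there is a solution in $E_p(T)$ whose initial momentum $m=\lim_{t\to0}\rho u$, taken in $\mathcal D'$, satisfies
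\[
\|m-\lambda\psi\|_{\dot B^{d/p-1}_{p,1}}<\delta .
\]
\end{theorem}

\begin{remark}
No smallness is assumed. The theorem covers the state of rest $(1,0)$ and all its Schwartz perturbations without vacuum. The condition $\rho_0-1\in L^2$ only restricts the behaviour at infinity. We do not know whether existence holds without it.
\end{remark}

\begin{theorem}\label{thm2}
Let $p=2d$.
\begin{enumerate}
\item[(i)] Every datum in $\mathcal X_{2d}$ has at most one solution in $E_{2d}(T)$.
\item[(ii)] The data having a solution in $E_{2d}(T)$ for some $T>0$ form a meagre subset of $\mathcal X_{2d}$. The same is true among the data with $\rho_0-1\in L^2$, with this norm added to the topology. In particular, there are arbitrarily small data with no solution.
\end{enumerate}
\end{theorem}

\begin{remark}
The classes $E_p(T)$ increase with $p$, so uniqueness holds exactly for $p\le2d$. As in \cite{D14,GYZ}, the datum in \eqref{ns} is the velocity, and this matters. Our solutions attain $u_0$ in the critical norm, but their initial momenta differ. This is unavoidable, since the initial density and momentum determine a solution in $E_p(T)$; see the Appendix.
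\end{remark}

\begin{remark}
Non-uniqueness in critical spaces is known for the incompressible equations \cite{CP,CLY,F}. For compressible fluids, see \cite{LQZ} on weak solutions in one dimension, and the preprint \cite{R} on the state of rest, whose full text we have not consulted. The point of Theorem \ref{thm1} is the regularity \eqref{class}, which gives $\nabla u\in L^1_TL^\infty$. By the Appendix, no example with prescribed momentum can have this regularity.
\end{remark}

Our starting point is the ansatz of \cite{CN}, which builds on \cite{CMZ15,IO}: a lacunary sum of pairs, each made of a longitudinal sine wave and a transverse cosine wave with frequency $N$ and amplitude $N^{1/2}$. The quadratic interaction of one pair produces a low-frequency velocity
\[
\big(e^{-\mu N^2t}-e^{-(\mu+\nu)N^2t}\big)\Psi(x),
\]
where $\Psi$ can be prescribed. We use infinitely many pairs, with $\mu N_{j+1}^2=(\mu+\nu)N_j^2$. The sum then telescopes and tends to $\Psi$ as $t\to0$, although each term vanishes at $t=0$. We choose $\Psi$ to supply $u_0$ and to cancel the waves themselves. Cancelling each layer by higher ones is an idea of Coiculescu and Palasek \cite{CP}. To treat rough densities, we adapt the frequencies to $\rho_0$ on small cubes and avoid resonances with $\rho_0$ by an averaging argument. Theorem \ref{thm2}(ii) uses the other construction of \cite{CN,IO}, an envelope made of separated bumps at many scales.

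\section{Preliminaries}
From now on $d<p<\infty$, $s=d/p$ and $T\le1$. We write
\[
\B=\dot B^{s}_{p,1},\qquad \Bm=\dot B^{s-1}_{p,1},\qquad
\W=W^{1,1}(0,T;\Bm),\qquad \W_0=\{f\in\W:f(0)=0\}.
\]
We assume $\rho_0-1\in\B$ and $\inf\rho_0>0$, and put $b=1/\rho_0$. Besov spaces without a dot are inhomogeneous, and $\|\cdot\|_r$ is the $L^r$ norm. We set $(Dv)_{ik}=\partial_kv^i$, and $\Div$ acts on the rows of a matrix. Thus $\A v=\Div\mathbb S(Dv)$ with $\mathbb S(U)=\mu U+(\nu-\mu)(\tr U)I$.

\begin{lemma}[see \cite{BCD,D14}]\label{besov}
Let $0<\sigma<1$ and $1<r<\infty$.
\begin{enumerate}
\item[(i)] The norm of $\dot B^\sigma_{r,1}$ is equivalent to $\int\|f(\cdot+y)-f\|_r|y|^{-d-\sigma}\dd y$, and is at most $C\|f\|_r^{1-\sigma}\|\nabla f\|_r^\sigma$. The spaces $B^\sigma_{r,1}\cap L^\infty$ and $\B\subset C_0(\R^d)$ are algebras, on which smooth functions vanishing at $0$ act as locally Lipschitz maps. Bi-Lipschitz changes of variables are bounded on them.
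\item[(ii)] The maps $\Div:\B\to\Bm$ and $\nabla\Delta^{-1}:\Bm\to\B$ are bounded. If $1\le r_1<d<r_2\le p$, then $L^{r_1}\cap L^{r_2}\hookrightarrow\Bm$. The space $C_c^\infty$ is dense in $\B$ and in $\Bm$.
\item[(iii)] If $p=2d$, the product is continuous from $\B\times\Bm$ to $\dot B^{-1/2}_{2d,\infty}$.
\end{enumerate}
\end{lemma}

The operator $-b\A$ is parameter-elliptic, with continuous coefficients that have a limit at infinity. Hence the following classical result applies.

\begin{lemma}[{\cite[Section 5]{DHP}}]
For $1<r<\infty$, the operator $L=b\A$ with domain $W^{2,r}$ generates an analytic semigroup on $L^r$. These semigroups agree on the intersections of the spaces.
\end{lemma}

Put $G(t)f=e^{tL}(bf)$ and $\Theta=t\partial_t$. Since $(z-L)^{-1}b=(z\rho_0-\A)^{-1}$, the operator $G(t)$ is its own transpose. Also $G(t+t')=G(t)\rho_0G(t')$. Analyticity and duality therefore give
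\begin{equation}\label{G}
\|\Theta^kG(t)\|_{W^{-i,r}\to W^{i',r}}\le C_{k,r}\,t^{-(i+i')/2},\qquad 0<t\le1,\quad i,i'\in\{0,1,2\},\quad k\ge0.
\end{equation}
For a Banach space $Y$ and a matrix field $F$, define
\[
\|f\|_{t,Y}=\int_0^t\big(\|f\|_Y+\|\Theta f\|_Y\big)\dd\tau,\qquad
\I F(t)=\int_0^tG(t-\tau)\Div F(\tau)\dd\tau .
\]
The next lemma follows the interpolation argument of Da Prato and Grisvard \cite{DG}.

\begin{lemma}\label{max}
Let $0<\sigma<1$, $1<r<\infty$ and $F\in L^1_TB^\sigma_{r,1}$. Then $w=\I F$ is the only solution in $L^1_TW^{1,r}$ of
$\rho_0w(t)=\int_0^t(\A w+\Div F)\dd\tau$. For $t\le T$,
\[
\|Dw\|_{L^1_tB^\sigma_{r,1}}\le C\|F\|_{L^1_tB^\sigma_{r,1}},\qquad
\|w\|_{L^1_tL^r}\le C\sqrt t\,\|F\|_{L^1_tL^r}.
\]
Both estimates also hold with the norms $\|\cdot\|_{t,Y}$ in place of $\|\cdot\|_{L^1_tY}$.
\end{lemma}

\begin{proof}
Let $f=f_0+f_1$ be independent of time. By \eqref{G} and Lemma \ref{besov}(i),
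\[
\|\Theta^kDG(t)\Div f\|_{B^\sigma_{r,1}}\le Ct^{-1-\sigma/2}\big(\|f_0\|_r+\sqrt t\,\|f_1\|_{W^{1,r}}\big).
\]
Take the infimum over all decompositions and integrate over $(0,1)$. Since $B^\sigma_{r,1}=(L^r,W^{1,r})_{\sigma,1}$, the result is at most $C\|f\|_{B^\sigma_{r,1}}$. Fubini's theorem gives the first estimate, and the second follows directly from \eqref{G}. For the norms with $\Theta$, use the identity
$\Theta(G*f)=G*f+(\Theta G)*f+G*\Theta f$ for convolution in time. This identity and the equation for $w$ hold for smooth $F$, and extend by density.

For uniqueness, let $w$ be a solution with $F=0$, and let $\phi$ lie in the domain of $L^2$ in $L^{r'}$. Then $\tau\mapsto\langle\rho_0w(\tau),e^{(t-\tau)L}\phi\rangle$ is absolutely continuous, has zero derivative and vanishes at $0$. Such $\phi$ are dense, so $w=0$.
\end{proof}

We use the Lagrangian formulation of \cite{D14}. Given a vector field $v$, put
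\[
X(t,y)=y+\int_0^tv(\tau,y)\dd\tau,\qquad M=\int_0^tDv\dd\tau,\qquad J=\det(I+M),
\]
and consider the equation
\begin{equation}\label{lag}
\partial_t(\rho_0v)-\A v=\Div F(Dv),\qquad F(Dv)=Q(M)Dv-P(\rho_0/J)\cof(I+M).
\end{equation}
Here $Q(M)U=\mathbb S\big(U(I+M)^{-1}\big)\cof(I+M)-\mathbb S(U)$. Thus $Q$ is smooth for $|M|<1$, and $Q(0)=0$.

\begin{lemma}\label{euler}
Let $v\in L^1_TB^{1+s}_{p,1}\cap L^2_{\rm loc}((0,T)\times\R^d)$ solve \eqref{lag}, with $|M|\le\frac12$. Set $\rho=(\rho_0/J)\circ X^{-1}$ and $u=v\circ X^{-1}$.
\begin{enumerate}
\item[(i)] The pair $(\rho,u)$ solves the two equations of \eqref{ns}, with $\rho-1\in C([0,T];\B)$ and $u\in L^1_TB^{1+s}_{p,1}$. As $t\to0$, $\rho u$ and $\rho_0v$ converge in $\mathcal D'$ to the same limit.
\item[(ii)] If $Jv\in\W$, then $(\rho,u)$ is a solution in $E_p(T)$ with $u(0)=(Jv)(0)$.
\item[(iii)] Every solution in $E_p(T)$ comes from such a $v$, after decreasing $T$.
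\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $X(t)$ is a bi-Lipschitz $C^1$ diffeomorphism. For $f\in\B$ the map $t\mapsto f\circ X(t)^{-1}$ is continuous in $\B$, by density of $C_c^\infty$. The regularity now follows from Lemma \ref{besov}(i) and $Du\circ X=Dv(I+M)^{-1}$.

The mass equation is equivalent to $J\,\rho\circ X=\rho_0$. By mollification, the weak forms of the momentum equation and of \eqref{lag} admit compactly supported continuous test functions $\phi$ with $\nabla\phi$ continuous and $\partial_t\phi\in L^2$. The substitution $\phi\mapsto\phi\circ X$ turns one weak form into the other.

By \eqref{lag}, $\rho_0v\in W^{1,1}(0,T;W^{-1,p}_{\rm loc})$. For $\phi\in C_c^\infty(\R^d)$ we have $\int\rho u\,\phi=\int\rho_0v\,\phi\circ X$, and $\phi\circ X\to\phi$ in $C^1_c$ as $t\to0$. So the two limits exist and agree.

(ii) Define $X_\#$ by $\langle X_\#f,\phi\rangle=\langle f,\phi\circ X\rangle$. The formula
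\[
X_\#\Div H=\Div\big[(J^{-1}H\,DX^{\top})\circ X^{-1}\big]
\]
shows that $X(t)_\#$ is bounded on $\Bm$ and strongly continuous in $t$. Since $u=X_\#(Jv)$, we get $u\in C([0,T];\Bm)$ with the stated initial value. Interpolation gives $u\in L^2_T\B$. Hence
$\partial_tu=X_\#\partial_t(Jv)-\Div(u\otimes u)\in L^1_T\Bm$.

(iii) By \eqref{class} and interpolation, $u\in L^1_TB^{1+s}_{p,1}\cap L^2_T\B$. Let $X$ be the flow of $u$, and put $v=u\circ X$. The linear equation $\partial_tM=(Du\circ X)(I+M)$ can be solved in the algebra $B^s_{p,1}$. So $v$ has the required regularity, and it solves \eqref{lag} by the equivalence in (i).
\end{proof}

\section{Non-Uniqueness and Non-Existence}
We first solve \eqref{lag} for momenta of regularity just below $-\frac12$. We then show that the initial value of $Jv$ is determined by its linear and quadratic parts.

Until the end of Section \ref{sec1} we assume $p>2d$, that is $s<\frac12$, and $\rho_0-1\in L^2$. The notation $A\lesssim t^{\alpha-}$ means $A\le C_\varepsilon t^{\alpha-\varepsilon}$ for every $\varepsilon>0$, and $A\lesssim N^{\alpha+}$ is understood likewise. Put
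\[
Z=L^3\cap L^p,\qquad Z_2=L^{3/2}\cap L^{p/2},\qquad\text{so that}\quad Z\cdot Z\subset Z_2\hookrightarrow\Bm .
\]
We have $\|\rho_0(\cdot+y)-\rho_0\|_p\le C|y|^s$. Interpolation with $L^2$ gives $\|\rho_0(\cdot+y)-\rho_0\|_3\le C|y|^{s'}$ for some $s'>s/3$. Therefore $\rho_0-1$ lies in the algebra
\[
Y=B^{s/3}_{3,1}\cap B^s_{p,1}.
\]
The same bounds show that the mollification $b^\ell$ of $b$ at scale $\ell\le1$ satisfies $\|b^\ell-1\|_\B\le C$ and
\begin{equation}\label{moll}
\|b-b^\ell\|_p+\ell\|\nabla b^\ell\|_p\le C\ell^s,\qquad
\|b-b^\ell\|_Z+\ell\|\nabla b^\ell\|_Z\le C\ell^{s/3}.
\end{equation}
Multiplication by $b$ need not be bounded on $\Bm$. We shall use instead the identity
\begin{equation}\label{split}
b\Div H=\Div(b^\ell H)-H\nabla b^\ell+(b-b^\ell)\Div H .
\end{equation}

\begin{proposition}\label{exist}
Let $m\in W^{-1,p}$, and suppose that $V(t)=G(t)m$ satisfies
\begin{equation}\label{V}
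\|\Theta^kV(t)\|_{W^{i,r}}\lesssim t^{-\frac14-\frac i2-},\qquad 0<t\le1,\quad 0\le i,k\le2,\quad 1<r<\infty .
\end{equation}
Then there is $T>0$, depending on $m$ only through the constants in \eqref{V}, and a solution $v=V+w$ of \eqref{lag} as in Lemma \ref{euler}, with $w=\I F(Dv)$. It satisfies $\rho_0v\to m$ as $t\to0$, and for $t\le T$
\begin{equation}\label{rates}
\|Dv\|_{t,L^3\cap L^\infty}\lesssim t^{\frac14-},\qquad
\|(Dw,F(Dv))\|_{t,L^3\cap L^\infty}\lesssim t^{\frac12-},\qquad
\|w\|_{t,Z}\lesssim t^{1-}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{First Step: The Fixed Point.}
Let $U$ be a matrix field and $M=\int_0^tU$. Then $\Theta M=\int_0^t(U+\Theta U)$, so in any Banach space $Y$
\begin{equation}\label{M}
\|M(t)\|_Y+\|\Theta M(t)\|_Y\le2\|U\|_{t,Y}.
\end{equation}
If $U$ and $U'$ are small in $\|\cdot\|_{T,Y}$, Lemma \ref{besov}(i) and the chain rule give
\begin{align}
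\|F(U)\|_{t,Y}&\le C\big(\|U\|_{t,Y}^2+t\big),\label{F}\\
\|F(U)-F(U')\|_{t,Y}&\le C\big(\|U\|_{t,Y}+\|U'\|_{t,Y}+t\big)\|U-U'\|_{t,Y}.\notag
\end{align}
By \eqref{V}, $\|DV\|_{T,Y}\lesssim T^{\frac14-\frac s2-}$, and the exponent is positive because $p>2d$. Fix a small $R>0$, and then $T$ with $\|DV\|_{T,Y}+\sqrt T\le R$. By Lemma \ref{max}, the map $U\mapsto D\I F(DV+U)$ is a contraction of the ball $\|U\|_{T,Y}\le R$.

Let $U$ be the fixed point and put $w=\I F(DV+U)$. Then $v=V+w$ solves \eqref{lag}, and $|M|\le\frac12$. Since $\|v\|_{T,Z}$ and $\|Dv\|_{T,Y}$ are finite, $v$ has the regularity required in Lemma \ref{euler}. As $t\to0$ we have $\rho_0w\to0$, and $\langle\rho_0V(t),\phi\rangle=\langle m,e^{tL}\phi\rangle\to\langle m,\phi\rangle$ for $\phi\in C_c^\infty$.

\textbf{Second Step: Rates.}
For $0<\sigma\le s/3$, the algebra $Y_\sigma=B^\sigma_{3,1}\cap B^\sigma_{d/\sigma,1}$ satisfies $Y\hookrightarrow Y_\sigma\hookrightarrow L^3\cap L^\infty$. Estimate \eqref{F} also holds in $Y_\sigma$, and $\|DV\|_{t,Y_\sigma}\lesssim t^{\frac14-\frac\sigma2-}$. Hence
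\[
\|Dw\|_{t,Y_\sigma}\lesssim\|F(Dv)\|_{t,Y_\sigma}\lesssim t^{\frac12-\sigma-}+\|Dw\|_{t,Y_\sigma}^2 .
\]
The last term is absorbed for small $t$, since $\|Dw\|_{t,Y_\sigma}\to0$. As $\sigma$ is arbitrarily small, the first two estimates of \eqref{rates} follow. Lemma \ref{max} gives the third.
\end{proof}

\begin{proposition}\label{rem}
In the setting of Proposition \ref{exist}, let $h=\int_0^t\Div V\dd\tau$. Then
\[
Jv-V-hV\in\W_0 .
\]
\end{proposition}

\begin{proof}
Write $f=O(\alpha)$ if $\|f(t)\|_Z+\|\Theta f(t)\|_Z\lesssim t^{\alpha-}$. Write $f=\bar O(\alpha)$ if this bound holds for the mean of the left side over $[t/2,t]$. Then
\begin{equation}\label{prod}
f=O(\alpha),\quad g=\bar O(\beta),\quad\alpha+\beta>0\quad\Longrightarrow\quad fg\in\W_0 .
\end{equation}
Indeed, $\int_{t/2}^t\big(\|\partial_\tau(fg)\|_{Z_2}+t^{-1}\|fg\|_{Z_2}\big)\dd\tau\lesssim t^{\alpha+\beta-}$, which is summable over dyadic $t$.

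We decompose
\[
Jv-V-hV=(J-1-h)V+(J-1)w+w .
\]
By \eqref{V} and \eqref{rates}, $V=O(-\frac14)$ and $w=\bar O(0)$. By \eqref{rates} and \eqref{M}, $J-1=O(\frac14)$ and
\[
J-1-h=(J-1-\tr M)+\int_0^t\Div w\dd\tau=O(\tfrac12).
\]
So \eqref{prod} applies to the first two terms.

For the last term, $\partial_tw=b\Div H$ with $H=\mathbb S(Dw)+F(Dv)\in L^1_T\B$. By \eqref{rates},
\[
\int_0^t\|H\|_Z\dd\tau\lesssim t^{\frac12-},\qquad
\int_{t/2}^t\|\Div H\|_Z\dd\tau\lesssim t^{-1}\|w\|_{t,Z}\lesssim t^{0-}.
\]
On $[t/2,t]$ we use \eqref{split} with $\ell=\sqrt t$, and estimate its last two terms in $Z_2$ by \eqref{moll}. This gives
\[
\int_{t/2}^t\|\partial_\tau w\|_{\Bm}\dd\tau\lesssim\int_{t/2}^t\|H\|_\B\dd\tau+t^{\frac s6-}.
\]
Summing over dyadic $t$, we get $\partial_tw\in L^1_T\Bm$. The same argument applied to $w=b\Div\int_0^tH$ gives
\[
\frac1t\int_{t/2}^t\|w\|_{\Bm}\dd\tau\lesssim\int_0^t\|H\|_\B\dd\tau+t^{\frac s6-}\longrightarrow0 .
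\]
Hence $w\in\W_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: the case $p>2d$}\label{sec1}
By the two propositions and Lemma \ref{euler}, it suffices to find $m$ close to $\lambda\psi$ such that \eqref{V} holds with uniform constants and
\begin{equation}\label{goal}
V+hV\in\W,\qquad (V+hV)(0)=u_0 .
\end{equation}
We carry out this construction on the time interval $(0,1)$.

\medskip\noindent\emph{The wave packets.}
Let $N_j=(1+\nu/\mu)^{j/2}$ for $j\ge j_0$, where $j_0$ is large. Then
\begin{equation}\label{tel}
(1-e^{-\nu N_j^2t})\,e^{-\mu N_j^2t}=e^{-\mu N_j^2t}-e^{-\mu N_{j+1}^2t}.
\end{equation}
Tile $\R^d$ by cubes of side $N_j^{-1/8}$, and let $\bar\rho_j$ be equal on each cube to the mean of $\rho_0$ there. Then $\bar\rho_j\to\rho_0$ uniformly, and
\begin{equation}\label{rho}
\|\rho_0-\bar\rho_j\|_p\le CN_j^{-s/8}.
\end{equation}
Choose $\chi_j\in C_c^\infty(B(0,2j);[0,1])$ with $|\partial^\alpha\chi_j|\le C_\alpha N_j^{|\alpha|/4}$ which vanishes near the faces of the cubes. We require $\chi_j=1$ at all points of $B(0,j)$ whose distance from the faces is at least $N_j^{-1/4}$.

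Let $\eta\in(0,s/8]$ be a constant depending only on $d$ and $p$, to be fixed in Lemma \ref{shift}. An amplitude $\Psi_j$ and a shift $\xi_j\in\R^d$ are called \emph{admissible at level $j$} if
\[
\Psi_j\in C_c^\infty(B(0,j);\R^d),\qquad\|\Psi_j\|_{C^2}\le j,\qquad|\xi_j|\le N_j^{1-\eta}.
\]
All constants below are independent of $j$, of $j_0$, of $\lambda\in[0,1]$ and of the admissible choices. Powers of $j$ are absorbed in $N_j^{0+}$.

Put $\Pi_2\Psi=\Psi^1e_1$ and $\Pi_1\Psi=\Psi-\Pi_2\Psi$, so that $\Pi_l\Psi\perp e_l$. With the phases
$\varphi_{j,l}=N_j\bar\rho_j^{1/2}x_l+\xi_j\cdot x$ for $l=1,2$, define
\begin{align*}
f_j&=N_j^{1/2}\chi_j\sum_l\sin\varphi_{j,l}\;e_l,&
g_j&=2\nu N_j^{1/2}\bar\rho_j^{-1/2}\chi_j\sum_l\cos\varphi_{j,l}\;\Pi_l\Psi_j,\\
m_j&=\bar\rho_j(f_j+g_j),&
h_j&=\nu^{-1}N_j^{-1/2}\bar\rho_j^{1/2}\chi_j\sum_l\cos\varphi_{j,l}.
\end{align*}
These functions are smooth, because $\bar\rho_j$ is locally constant near the support of $\chi_j$. We set
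\[
m=\lambda\psi+\sum_{j\ge j_0}m_j,\qquad V_*=G(t)(\lambda\psi),\qquad V_j=G(t)m_j,\qquad V=V_*+\sum_{j\ge j_0}V_j .
\]

We need a bound for oscillating functions. Let $N=N_j$, and let $A\in C_c^\infty(B(0,2j))$ satisfy $|\partial^\alpha A|\lesssim N^{|\alpha|/4+}$ for $|\alpha|\le2$. Let $\varphi$ be locally affine near the support of $A$, with $|\nabla\varphi|\simeq N$. With $\zeta=\nabla\varphi/(\mathrm i|\nabla\varphi|^2)$ we have
\[
Ae^{\mathrm i\varphi}=\Div\big[\zeta(A-\zeta\cdot\nabla A)e^{\mathrm i\varphi}\big]+e^{\mathrm i\varphi}(\zeta\cdot\nabla)^2A .
\]
Pointwise, the bracket is $\lesssim N^{-1+}$, its gradient is $\lesssim N^{0+}$, and the last term is $\lesssim N^{-\frac32+}$. Lemma \ref{besov} yields
\begin{equation}\label{osc}
\|Ae^{\mathrm i\varphi}\|_{W^{-1,r}}\lesssim N^{-1+},\qquad\|Ae^{\mathrm i\varphi}\|_{\Bm}\lesssim N^{s-1+}.
\end{equation}
In particular,
\begin{equation}\label{mj}
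\|m_j\|_r\lesssim N_j^{\frac12+},\qquad\|m_j\|_{W^{-1,r}}\lesssim N_j^{-\frac12+},\qquad\|m_j\|_{\Bm}\lesssim N_j^{s-\frac12+}.
\end{equation}
By \eqref{G}, for $0\le i,k\le2$ and $1<r<\infty$,
\begin{equation}\label{Vj}
\|\Theta^kV_j(t)\|_{W^{i,r}}\lesssim N_j^{\frac12+}\,t^{-i/2}\min\{1,(N_j\sqrt t)^{-1}\},\qquad
\|\Theta^kV_*(t)\|_{W^{i,r}}\lesssim t^{-i/2}.
\end{equation}
Summing over $j$ proves \eqref{V} with uniform constants. So the time $T$ of Proposition \ref{exist} does not depend on $\lambda$, on $j_0$ or on the admissible choices.

\medskip\noindent\emph{Estimates on the linear part.}
A packet may resonate with the rough coefficient $b$. The shift is chosen to prevent this.

\begin{lemma}\label{shift}
If $\eta$ is small enough, there is $c>0$ such that for each admissible $\Psi_j$ some admissible $\xi_j$ gives $\|V_j\|_\W\le CN_j^{-c}$. Moreover, $V_*\in\W$.
\end{lemma}

\begin{proof}
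Write $N=N_j$. Since $\|V_j(1)\|_{Z_2}\lesssim N^{-\frac12+}$, it suffices to bound $\partial_tV_j$ in $L^1(0,1;\Bm)$. Put
\[
t_0=N^{-4/s},\qquad K=N^{\frac12-\frac s8},\qquad\Lambda=N^{1-\eta}.
\]

\emph{Small times.} For $1<r\le p$, taking differences shows that $\|bm_j\|_{B^s_{r,\infty}}\lesssim N^{\frac12+s+}\lesssim N$. Interpolating between $L^r$ and the domain $W^{2,r}$ of $L$, we get $\|\partial_tV_j\|_{Z_2}\lesssim Nt^{\frac s2-1}$. So the interval $(0,t_0)$ contributes at most $CN^{-1}$. The same argument gives $\|\partial_tV_*\|_{Z_2}\lesssim t^{\frac s2-1}$, and hence $V_*\in\W$.

\emph{Frequencies above $K$.} We have $\partial_tV_j=b\Div H$ with $H=\mathbb S(DV_j)$. By \eqref{Vj},
\[
\int_{t_0}^1\|H\|_\B\dd t\lesssim N^{s-\frac12+},\qquad
\int_{t_0}^1\big(N\|H\|_{2p}+\|\Div H\|_{2p}\big)\dd t\lesssim N^{\frac12+}.
\]
Use \eqref{split} with $\ell=1/N$. By \eqref{moll}, its last two terms are $\lesssim N^{\frac12-s+}$ in $L^1(t_0,1;L^{2p/3})$. Bernstein's inequality gives, for every admissible $\xi_j$,
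\[
\int_{t_0}^1\sum_{2^i>K}2^{i(s-1)}\|\dot\Delta_i\partial_tV_j\|_p\dd t
\lesssim N^{s-\frac12+}+K^{\frac{3s}2-1}N^{\frac12-s+}\lesssim N^{s-\frac12+}+N^{-\frac s8+}.
\]

\emph{Frequencies below $K$.} Write $m_j=\operatorname{Re}(e^{\mathrm i\xi_j\cdot x}n)$, where $n\in C_c^\infty$ is independent of $\xi_j$ and $\|n\|_2\lesssim N^{\frac12+}$. Let $1<r<2$ and $\beta=d(\frac1r-\frac12)$. By \eqref{G} and Bernstein's inequality, the operator $\mathcal K=\dot\Delta_i\partial_tG(t)$ maps $L^r$ to $L^2$ with norm $\|\mathcal K\|\le Ct^{-1}2^{i\beta}$.

Fix a real $\omega_1\in C_c^\infty(B(0,1))$ with $\|\omega_1\|_2=1$, and put $\omega=\Lambda^{-d/2}\omega_1(\cdot/\Lambda)$. Its inverse Fourier transform satisfies $\|\check\omega\|_r=C\Lambda^{-\beta}$. Plancherel's theorem for $L^2$-valued functions and Young's inequality give
\[
\int\omega(\xi)^2\|\mathcal K(e^{\mathrm i\xi\cdot x}n)\|_2^2\dd\xi
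=C\int\|\mathcal K(\check\omega(\cdot-y)n)\|_2^2\dd y
\le C\|\mathcal K\|^2\|\check\omega\|_r^2\|n\|_2^2 .
\]
We average over $\xi_j$ with the probability measure $\omega^2\dd\xi$ and use the Cauchy--Schwarz inequality. It follows that some admissible $\xi_j$ satisfies
\[
\int_{t_0}^1\sum_{2^i\le K}2^{i(\frac d2-1)}\|\dot\Delta_i\partial_tV_j\|_2\dd t
\lesssim N^{\frac12+}K^{\frac d2-1}(K/\Lambda)^\beta .
\]
By Bernstein's inequality, the left side controls the remaining part of the norm in $L^1\Bm$. As $r\to1$ and $\eta\to0$, the exponent of $N$ on the right tends to $-(d-1)s/8$. We fix $r$ and $\eta$ so that it is negative.
\end{proof}

\noindent\emph{Estimates on the quadratic part.}
Set $\Psi_{j_0-1}=0$.

\begin{lemma}\label{quad}
Let the amplitudes and shifts be admissible, with $\sum_j\|\Psi_j-\Psi_{j-1}\|_{\Bm}<\infty$. If $j_0$ is large enough, then $hV\in\W$ and $(hV)(0)=\lim_{j\to\infty}\Psi_j$.
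\end{lemma}

\begin{proof}
We compare $V$ and $h$ with
\[
\widetilde V=\sum_j\widetilde V_j,\qquad\widetilde V_j=e^{-\nu N_j^2t}f_j+e^{-\mu N_j^2t}g_j,\qquad
\widetilde h=\sum_j(1-e^{-\nu N_j^2t})h_j .
\]
Near the support of $\chi_j$ we have $|\nabla\varphi_{j,l}-N_j\bar\rho_j^{1/2}e_l|\le N_j^{1-\eta}$. Moreover $\Pi_l\Psi_j\perp e_l$, and each derivative falling on an amplitude costs at most $N_j^{1/4+}$. Together with \eqref{rho}, this gives
\begin{align}
\|\A f_j+\nu N_j^2\rho_0f_j\|_Z+\|\A g_j+\mu N_j^2\rho_0g_j\|_Z&\lesssim N_j^{\frac52-\eta+},\label{q1}\\
\|\Div f_j-\nu N_j^2h_j\|_Z+\|\Div g_j\|_Z&\lesssim N_j^{\frac32-\eta+},\label{q2}\\
\|bm_j-f_j-g_j\|_Z&\lesssim N_j^{\frac12-\eta+}.\label{q3}
\end{align}
By \eqref{q1}, \eqref{q3} and Duhamel's formula, $\|V_j-\widetilde V_j\|_Z\lesssim N_j^{\frac12-\eta+}$ on $[0,1]$. The functions $\widetilde V_j$ also satisfy \eqref{Vj}. Hence
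\[
\|(V-\widetilde V)(t)\|_Z\lesssim1+\sum_jN_j^{\frac12+}\min\{N_j^{-\eta},(N_j\sqrt t)^{-1}\}\lesssim t^{-\frac14+\frac\eta4-}.
\]
We interpolate this with the second-order bounds \eqref{V}, which hold for both $V$ and $\widetilde V$. Doing so in space, and in time on $[t/2,t]$, we obtain
\[
\|\Theta(V-\widetilde V)(t)\|_Z+\sqrt t\,\|D(V-\widetilde V)(t)\|_Z\lesssim t^{-\frac14+\frac\eta8-}.
\]
By \eqref{q2}, also $\|\Div\widetilde V-\partial_t\widetilde h\|_Z\lesssim t^{-\frac34+\frac\eta2-}$. In the notation of \eqref{prod}, we have shown
\[
V-\widetilde V=O(-\tfrac14+\tfrac\eta8),\qquad h-\widetilde h=O(\tfrac14+\tfrac\eta8),\qquad
V=O(-\tfrac14),\qquad\widetilde h=O(\tfrac14).
\]
Therefore $hV-\widetilde h\widetilde V\in\W_0$.

For $t>0$ we have the absolutely convergent expansion
\[
\widetilde h\widetilde V=\sum_{i,j}(1-e^{-\nu N_i^2t})\big(e^{-\nu N_j^2t}h_if_j+e^{-\mu N_j^2t}h_ig_j\big).
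\]
The time factors vanish at $t=0$ and are bounded in $W^{1,1}(0,1)$. The products $h_if_j$ and $h_ig_j$ are sums of waves with phases $\varphi_{i,l}\pm\varphi_{j,l'}$.

Put $N=\max\{N_i,N_j\}$. Apart from the zero phase $\varphi_{j,l}-\varphi_{j,l}$, all these phases have gradient of size $\simeq N$ when $j_0$ is large. This is clear for sums and for $l\ne l'$. For differences with $l=l'$ and $i\ne j$, it holds because $N_{j+1}/N_j$ is a constant larger than $1$ and $\bar\rho_i/\bar\rho_j$ is uniformly close to $1$. Since $N_i^{-1/2}N_j^{1/2}\le N^{1/2}$, \eqref{osc} bounds each of these waves by $N^{s-\frac12+}$ in $\Bm$. This is summable over $(i,j)$, so their total contribution lies in $\W_0$.

The zero phase contributes nothing to $h_jf_j$, and it contributes
$\chi_j^2\sum_l\Pi_l\Psi_j=\chi_j^2\Psi_j$ to $h_jg_j$. The set of points of $B(0,j)$ where $\chi_j\ne1$ has measure $\lesssim N_j^{-\frac18+}$. Hence $\sum_j\|(1-\chi_j^2)\Psi_j\|_{Z_2}<\infty$. By \eqref{tel} and summation by parts, $hV$ is therefore equal, modulo $\W_0$, to
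\[
\sum_j\big(e^{-\mu N_j^2t}-e^{-\mu N_{j+1}^2t}\big)\Psi_j=\sum_je^{-\mu N_j^2t}(\Psi_j-\Psi_{j-1}),\qquad t>0 .
\]
The last series converges absolutely in $\W$, and its value at $t=0$ is $\lim_j\Psi_j$.
\end{proof}

\noindent\emph{Choice of the amplitudes.}
By Lemmas \ref{shift} and \ref{quad}, we obtain \eqref{goal} if the increments of $\Psi_j$ are summable in $\Bm$ and
\begin{equation}\label{fix}
\lim_{j\to\infty}\Psi_j=u_0-V_*(0)-\sum_{i\ge j_0}V_i(0).
\end{equation}
Here $V_i$ depends on $\Psi_i$, so we proceed recursively.

Put $z_{j_0-1}=u_0-V_*(0)$, and put $z_i=-V_i(0)$ as soon as $V_i$ is defined. When $z_i$ is defined, use the density of $C_c^\infty$ to write
\[
z_i=\sum_{k\ge1}z_{i,k},\qquad z_{i,k}\in C_c^\infty,\qquad\sum_k\|z_{i,k}\|_{\Bm}\le2\|z_i\|_{\Bm}.
\]
Fix in advance an enumeration of the pairs $(i,k)$ with $i\ge j_0-1$ and $k\ge1$. At step $j\ge j_0$, let $(i,k)$ be the first pair not yet used. If $i<j$ and $\Psi_{j-1}+z_{i,k}$ is admissible at level $j$, take this function as $\Psi_j$ and declare the pair used. Otherwise take $\Psi_j=\Psi_{j-1}$. Then choose $\xi_j$ by Lemma \ref{shift}. This defines $V_j$.

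Every pair is eventually used. If not, $\Psi_j$ would be constant for large $j$, and the first unused pair would then meet both conditions for $j$ large. Hence
\[
\sum_j\|\Psi_j-\Psi_{j-1}\|_{\Bm}=\sum_{i,k}\|z_{i,k}\|_{\Bm}\le2\|z_{j_0-1}\|_{\Bm}+C\sum_iN_i^{-c}<\infty,
\]
and \eqref{fix} holds. This proves \eqref{goal}.

Propositions \ref{exist} and \ref{rem} and Lemma \ref{euler} now give a solution in $E_p(T)$ with datum $(\rho_0,u_0)$ and initial momentum $m$. By \eqref{mj}, $\|m-\lambda\psi\|_{\Bm}\lesssim N_{j_0}^{s-\frac12+}$, which is less than $\delta$ for large $j_0$. If $\psi\ne0$, no finite set of momenta approximates every $\lambda\psi$ arbitrarily well. So there are infinitely many solutions on $[0,T]$. \qed

\subsection{Proof of Theorem \ref{thm2}: the case $p=2d$}
Let $(\rho,u)$ be a solution in $E_{2d}(T)$. By Lemma \ref{besov}(iii), $\rho u$ is continuous on $[0,T]$ with values in $\dot B^{-1/2}_{2d,\infty}$. Its initial value is therefore $\rho_0u_0$, and (i) follows from Proposition \ref{uniq}.

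For (ii) we use the following norm of $B^{-1}_{\infty,1}$:
\[
\|f\|_*=\int_0^1\|e^{t\Delta}f\|_\infty\,t^{-1/2}\dd t .
\]
It is finite on $\Bm$ and on $L^{2d}$, and it is lower semicontinuous for convergence in $\mathcal S'$. Since $u\in L^2_T\B$, the momentum equation gives $\partial_t(\rho u)\in L^1_T\Bm$. Also $\rho u(t)\in L^{2d}$ for almost every $t$. So a datum with a solution must satisfy $\|\rho_0u_0\|_*<\infty$.

By Lemma \ref{besov}(iii), the sets $\{\|\rho_0u_0\|_*\le k\}$, $k\in\mathbb N$, are closed. It remains to show that they have empty interior, in either topology of the theorem. Suppose that $(\rho_0,u_0)$ is an interior point of one of them. The identity
\[
az=(\rho_0+a)(u_0+z)-(\rho_0+a)u_0-\rho_0(u_0+z)+\rho_0u_0
\]
and homogeneity then give
\begin{equation}\label{bil}
\|az\|_*\le C\big(\|a\|_\B+\|a\|_2\big)\|z\|_{\Bm}\qquad\text{for all }a,z\in C_c^\infty .
\end{equation}
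For real $A\in C_c^\infty$, take
\[
a=N^{-1/2}A\cos(Nx_1),\qquad z=\partial_1\big(N^{-1/2}A\sin(Nx_1)\big)e_2 .
\]
As $N\to\infty$, Lemma \ref{besov} gives $\|a\|_\B+\|z\|_{\Bm}\le C\|A\|_{2d}+o(1)$. Moreover $\|a\|_2\to0$, and $az\to\frac12A^2e_2$ in $\mathcal S'$. So \eqref{bil} implies $\|A^2\|_*\le C\|A\|_{2d}^2$.

Now let $0\ne\phi\in C_c^\infty(\{1<|x|<2\})$ be real, and put $A=\sum_{k=1}^n2^{k/2}\phi(2^kx)$. The bumps have disjoint supports, so
\[
\|A\|_{2d}^2=Cn^{1/d},\qquad
\|A^2\|_*\ge\int_0^1(e^{t\Delta}A^2)(0)\,t^{-1/2}\dd t\ge c\int A^2|x|^{1-d}\dd x=c'n .
\]
Since $d\ge2$, this is a contradiction for large $n$. By Baire's theorem, the data with no solution are dense. \qed

\section{Appendix}
By Lemma \ref{euler}, every solution in $E_p(T)$ has an initial momentum $\lim_{t\to0}\rho u\in\mathcal D'$. The following is the Lagrangian uniqueness argument of \cite{D14}, with Lemma \ref{max} as the linear estimate.

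\begin{proposition}\label{uniq}
Let $d<p<\infty$ and $T>0$. Two solutions in $E_p(T)$ with the same initial density and the same initial momentum coincide.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be their Lagrangian velocities on a short time interval, and let $\|\cdot\|$ denote the norm of $L^1_tB^s_{p,1}$. Elements of $\R+\B$ are multipliers of $B^s_{p,1}=L^p\cap\B$. So the mean value formula gives, for small $t$,
\[
\|F(Dv_1)-F(Dv_2)\|\le C\big(\|Dv_1\|+\|Dv_2\|+t\big)\|Dv_1-Dv_2\| .
\]
By Lemma \ref{euler}(i), $\rho_0(v_1-v_2)\to0$ as $t\to0$. Hence Lemma \ref{max} gives
\[
v_1-v_2=\I\big(F(Dv_1)-F(Dv_2)\big),
\]
and $\|Dv_1-Dv_2\|\le\frac12\|Dv_1-Dv_2\|$ for small $t$. The two solutions therefore agree near $t=0$. Their densities, velocities and momenta are continuous in time with values in $\mathcal D'$. If the maximal interval of agreement ended before $T$, we could repeat the argument from its endpoint. So they agree on $[0,T]$.
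\end{proof}

\end{document}
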